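\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\sH}{\mathsf H}
\newcommand{\cl}{\check\lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title{Triangular forms and the rigidity of $\theta$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{17B67, 22E57, 34M35}

\begin{abstract}
A vector $X$ of degree one in a periodically graded simple Lie algebra determines a flat connection $\nabla^X$ on $\bP^1-\{0,\infty\}$, Yun's $\theta$-connection. T.-H.~Chen computed its adjoint de Rham cohomology and proved a rigidity theorem. We give a short proof of both results, twisted case included. After a shift of the grading on its source, the de Rham differential is a triangular matrix, and both theorems follow by back substitution.
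\end{abstract}

\maketitle

\section{Introduction}

\subsection{The goal}
Fix a complex simple group $G$ of adjoint type, with Lie algebra $\fg$ and root system $R$. In \cite{FG}, Frenkel and Gross found an irregular $G$-connection on $\bG_m=\bP^1-\{0,\infty\}$ whose adjoint cohomology vanishes. Yun extended their construction. He starts from an automorphism $\theta$ of $\fg$ of order $m$, with grading $\fg=\bigoplus_{n\in\bZ/m}\fg_n$, and attaches a connection $\nabla^X$ to each $X\in\fg_1$.

Let $\sigma$ be the pinned automorphism in the outer class of $\theta$, let $X_1\in\fg^\sigma$ be the residue of $\nabla^X$ at $0$, and let $\sH^i$ be the cohomology on $\bP^1$ of the intermediate extension of the adjoint connection. The main results of Chen \cite{Chen} are the following, for a stable vector $X$:
\begin{enumerate}
\item $\sH^0=\sH^2=0$ and $\dim\sH^1=\#R/m-\dim\fg^{\sigma,X_1}$.
\item If the Kac coordinate $s_0$ of $\theta$ equals $1$, then $\sH^1=0$ as well, so that $\nabla^X$ is cohomologically rigid.
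\end{enumerate}
Our goal is to prove (1) and (2) by linear algebra. We treat all regular semi-simple $X$. Statement (1) is asserted in that generality in \cite{Chen}, but it is false when $X$ is not stable. We find the correction term (see Theorem \ref{formula} and Remark \ref{correction}).

\subsection{}
Here is the idea. The de Rham differential is $\nabla=t\partial_t+\ad p$, acting on a graded loop algebra $L=\bigoplus L_n$, where $p$ has degree one. Split $L_n=\fa_n\oplus\fc_n$ into the kernel and the image of $\ad p$. On $\fc_{n-1}$ the leading term of $\nabla$ is the isomorphism $\ad p:\fc_{n-1}\to\fc_n$. On $\fa_n$ the leading term is multiplication by $n$, up to a fixed nonzero factor. So we grade the \emph{source} of $\nabla$ by
\[P_n=\fc_{n-1}\oplus\fa_n\]
and the \emph{target} by $L_n$. Then $\nabla$ is block triangular, and its diagonal blocks are invertible for $n\ne0$. This one observation gives the cohomology at $\infty$, the index on $\bG_m$, and the vanishing in (2).

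\subsection{Relation with \cite{Chen} and other work}
We know of two earlier methods, both going back to \cite{FG}. The proof in \cite{Chen} describes compactly supported cohomology by doubly infinite formal solutions, and controls these through a Heisenberg subalgebra of the affine Kac--Moody algebra. For (1) it also uses Poincar\'e duality, the slopes at $\infty$, and Deligne's formula for the Euler characteristic. The second method combines the Euler characteristic formula with a determination of the local monodromy. It is applied to isoclinic connections by Jakob and Yun \cite[\S7]{JY}, and to the $\ell$-adic and $p$-adic analogues of $\nabla^X$ in \cite[Proposition 5.2]{Yun} and \cite{XY}.

We use none of these tools. Apart from the standard facts on Kac coordinates and stable vectors that enter the statements, we quote only the general exact sequence \eqref{middle} for an intermediate extension.

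Several ideas are borrowed. Working in the Kac grading is Chen's idea, modelled on the use of the principal grading in \cite{FG}. Lemma \ref{split}(2) is an elementary form of the non-degeneracy behind \cite[Lemma 6]{FG} and \cite[Lemma 6.1]{Chen}. The hypothesis on $s_0$ enters as it does in \cite[Lemma 6.2]{Chen}, and \S\ref{proof2} can be read as a dual form of that lemma. Filtering the source and the target of a connection differently is the principle of Deligne's good lattices (\cite[Lemme 6.21]{D}, \cite[\S3]{BE}). What we add is the explicit grading $P_n$, and the deduction of both theorems from it.

\subsection{}
Sections \ref{gradings}--\ref{connections} set up the gradings and the connection. The theorems are stated in \S\ref{results} and proved in \S\ref{proofs}. Section \ref{examples} contains two examples and a consequence for the residue.

\section{Gradings on simple Lie algebras}\label{gradings}

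\subsection{Notation}
Choose a pinning of $G$, with maximal torus $T$ and Cartan subalgebra $\ft$. Put $\xi_r=\exp(2\pi\sqrt{-1}/r)$. Let $\theta$, $m$, $\sigma$ be as above, and let $e$ be the order of $\sigma$, a divisor of $m$. For $n\in\bZ$, let $\fg_n$ be the $\xi_m^n$-eigenspace of $\theta$. The centralizers of an element $Y$ in $\fg$, $\fg_0$, $\fg^\sigma$ are written $\fg^Y$, $\fg_0^Y$, $\fg^{\sigma,Y}$.

Let $G_0\subset G$ be the connected subgroup with Lie algebra $\fg_0$. A vector $X\in\fg_1$ is \emph{stable} if it has closed orbit and finite stabilizer under $G_0$. Equivalently, $X$ is regular semi-simple and $\fg_0^X=0$ \cite[Lemma 13]{RLYG}.

\subsection{Kac coordinates}\label{Kac}
The twisted loop algebra $L=\fg[t,t^{-1}]^\sigma$ is spanned by the elements $t^iv$ with $\sigma v=\xi_e^iv$. If $v$ has weight $\alpha$ under $\ft^\sigma$, the \emph{affine weight} of $t^iv$ is the function $\alpha+i/e$ on $\ft^\sigma$. We recall two facts from \cite[\S\S8.3, 8.6]{Kac} and \cite[\S2]{RLYG}.

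First, there are affine simple roots $\beta_0,\dots,\beta_\ell$. Here $\beta_1,\dots,\beta_\ell$ are the simple roots of $\fg^\sigma$, and $\beta_0$ has constant term $1/e$. Every affine weight is a sum $\sum k_j\beta_j$ with integers $k_j$ that are all $\ge0$ or all $\le0$.

Second, after conjugation by $G$ we may assume that $\theta=\cl(\xi_m)\sigma$, where $\cl$ is a $\sigma$-fixed cocharacter of $T$ and the numbers $s_j=m\beta_j(\cl/m)$ are non-negative integers. They are the \emph{Kac coordinates} of $\theta$.

We view $\cl$ as an element of $\ft^\sigma\subset\fg_0$, and write $\fg(k)$ for the $k$-eigenspace of $\ad\cl$.

\section{Kac gradings on loop algebras}

\subsection{}
For $t^iv\in L$ with $v\in\fg(k)$, put $\deg(t^iv)=k+im/e$. This defines the \emph{Kac grading} $L=\bigoplus_{n\in\bZ}L_n$. It is compatible with the bracket and preserved by $t\partial_t$. We write $L_{\ge N}=\bigoplus_{n\ge N}L_n$, and similarly for other ranges and other gradings.

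\begin{lemma}\label{degree}\
\begin{enumerate}
\item Evaluation at $t=1$ is an isomorphism $L_n\simeq\fg_n$. It carries $t\partial_t$ to $\frac em(n-\ad\cl)$.
\item If $n>0$, then $L_n\subset\fg[t]$.
\item If $s_0>0$, then $L_0$ consists of constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\fg$ into joint eigenspaces of $\ad\cl$ and $\sigma$. On the one with eigenvalues $k$ and $\xi_e^i$, the automorphism $\theta$ acts by $\xi_m^{k+im/e}$. So this space lies in $\fg_n$ exactly when $i$ can be chosen, within its class modulo $e$, to be $\frac em(n-k)$. This gives (1).

Let $t^iv\in L_n$ have affine weight $\sum k_j\beta_j$. Comparing constant terms gives $i=k_0$, and evaluating at $\cl/m$ gives $n=\sum k_js_j$. The $k_j$ have a common sign. Hence $i<0$ implies $n\le0$, and $|n|\ge|i|s_0$ in all cases. This gives (2) and (3).
\end{proof}

\subsection{}
From now on $X\in\fg_1$ is regular semi-simple, and $p\in L_1$ is the element with $p(1)=X$. Let $\fa_n$ and $\fc_n$ be the subspaces of $L_n$ that correspond to $\fg_n\cap\fg^X$ and $\fg_n\cap[X,\fg]$ under evaluation at $t=1$.

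\begin{lemma}\label{split}\
\begin{enumerate}
\item We have $L_n=\fa_n\oplus\fc_n$ and $\dim\fc_n=\#R/m$. The operator $\ad p$ kills $\fa_n$ and maps $\fc_{n-1}$ isomorphically onto $\fc_n$.
\item If $z\in\fa_n$, then $t\partial_tz\equiv\frac{en}{m}z\pmod{\fc_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizer $\fg^X$ is a Cartan subalgebra, and $[X,\fg]$ is the sum of its root spaces, on which $\ad X$ is invertible. Both subspaces are $\theta$-stable, because $\theta X=\xi_mX$. This gives the decomposition and the assertions on $\ad p$. In particular all the $\fc_n$ have the same dimension, and $m$ consecutive ones have total dimension $\#R$. Part (2) follows from Lemma \ref{degree}(1), since $[\cl,\fg^X]\subset[\fg,\fg^X]=[X,\fg]$.
\end{proof}

\section{Yun's $\theta$-connections}\label{connections}

\subsection{Construction of $\nabla^X$}
Write $X=\sum X_k$ with $X_k\in\fg(k)$, so that $p=\sum X_kt^{e(1-k)/m}$. The \emph{$\theta$-connection} is
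\[\nabla^X=d+p\,\frac{dt}{t}.\]
By Lemma \ref{degree}(2), $p$ is a polynomial in $t$. Its constant term is $X_1\in\fg(1)^\sigma$, and $\ad X_1$ is nilpotent because it raises the eigenvalues of $\ad\cl$.

The adjoint connection of $\nabla^X$ descends along $t\mapsto t^e$ to a connection $\bar\nabla^{X,\Ad}$ on $\bG_m$, whose module of sections is $L$. With $j:\bG_m\hookrightarrow\bP^1$ the inclusion, put
\[\sH^i=H^i(\bP^1,j_{!*}\bar\nabla^{X,\Ad}).\]
As in \cite{Chen}, we call $\nabla^X$ \emph{cohomologically rigid} if $\sH^i=0$ for all $i$.

\subsection{De Rham cohomology}
Trivialize one-forms by $dt/t$. The de Rham complexes of $\bar\nabla^{X,\Ad}$ on $\bG_m$, and on the formal punctured discs $D_0^\times$ and $D_\infty^\times$, are then given by the operator
\[\nabla=t\partial_t+\ad p\]
acting on $L$, on $L^+=\fg((t))^\sigma$, and on $L^-=\fg((t^{-1}))^\sigma$, respectively. We denote its kernel and cokernel by $H^0(\,\cdot\,)$ and $H^1(\,\cdot\,)$. Since $\ad\cl$ has finitely many eigenvalues, $L^+$ (resp.\ $L^-$) is the space of series $\sum f_n$ with $f_n\in L_n$ and $f_n=0$ for $n\ll0$ (resp.\ $n\gg0$).

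For any connection $M$ on $\bG_m$ there is an exact sequence of $D$-modules
\[0\to j_{!*}M\to j_*M\to\bigoplus_{x=0,\infty}(i_x)_*H^1(D_x^\times,M)\to0,\]
where $i_x$ is the inclusion of the point $x$; see \cite[Proposition 2.9.8]{Katz} and \cite[(4.1) and Remark 4.1]{BE}. Since $\bG_m$ is affine, taking cohomology gives $\sH^0=H^0(L)$ and an exact sequence
\begin{equation}\label{middle}
0\to\sH^1\to H^1(L)\to H^1(L^+)\oplus H^1(L^-)\to\sH^2\to0.
\end{equation}
The middle map is induced by the inclusions $L\subset L^\pm$.

\section{Main results}\label{results}

\begin{theorem}\label{formula}
For every regular semi-simple $X\in\fg_1$,
\begin{equation}\label{chi}
\dim\sH^0-\dim\sH^1+\dim\sH^2=\dim\fg^{\sigma,X_1}+\dim\fg_0^X-\frac{\#R}{m}.
\end{equation}
If $X$ is stable, then $\sH^0=\sH^2=0$ and
\[\dim\sH^1=\frac{\#R}{m}-\dim\fg^{\sigma,X_1}.\]
\end{theorem}

\begin{theorem}\label{rigid}
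Suppose that $s_0>0$. Then $\sH^1=0$ for every regular semi-simple $X\in\fg_1$. If $X$ is stable, then $\nabla^X$ is cohomologically rigid.
\end{theorem}

\begin{remark}\label{correction}
Theorem \ref{rigid} contains \cite[Theorem 5.2]{Chen}. In \cite[Theorem 5.1]{Chen}, the second conclusion of Theorem \ref{formula} is stated for all regular semi-simple $X$. Chen and Yi have pointed out that $X$ should be assumed stable there \cite[footnote in \S3.1]{CY}. Indeed, by \eqref{chi} that conclusion forces $\fg_0^X=0$. So Theorem \ref{formula} proves it in every case in which it is true. An explicit counterexample to the original statement is given in \S\ref{counter}.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{}
We begin with back substitution. Let $V_n$ and $W_n$ ($n\in\bZ$) be vector spaces. Let $V$ and $W$ be the spaces of formal series with components in the $V_n$, resp.\ the $W_n$, that vanish for $n\gg0$. Call $A:V\to W$ \emph{triangular} if it is given by a matrix of linear maps $A_{kn}:V_n\to W_k$ with $A_{kn}=0$ for $k>n$.

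\begin{lemma}\label{back}
Let $A$ be triangular, with $A_{nn}$ bijective for all $n\ne0$. Then $\ker A\simeq\ker A_{00}$, $\coker A\simeq\coker A_{00}$, and $W=W_0+AV$.
\end{lemma}

\begin{proof}
Solve $Av=w$ one component at a time, from the top degree down. This shows that $A$ is bijective on the series with only negative degrees, and also on the quotients by the series with only degrees $\le0$. The remaining subquotient is $A_{00}:V_0\to W_0$, and the assertions follow from the snake lemma.
\end{proof}

Now put $P_n=\fc_{n-1}\oplus\fa_n$. Then $L=\bigoplus P_n$, and $L^-$ is the space of series in the $P_n$ that vanish for $n\gg0$.

\begin{lemma}\label{key}
We have $\nabla P_n\subset L_{n-1}\oplus L_n$. The component $T_n:P_n\to L_n$ of $\nabla$ is bijective for $n\ne0$. The kernel and the cokernel of $T_0$ both have dimension $\dim\fg_0^X$.
\end{lemma}

\begin{proof}
For $y\in\fc_{n-1}$ and $z\in\fa_n$ we have
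\[\nabla(y+z)=t\partial_ty+\bigl([p,y]+t\partial_tz\bigr),\]
with the first term in $L_{n-1}$ and the second in $L_n$. By Lemma \ref{split},
\[T_n=\begin{pmatrix}\ad p&*\\0&en/m\end{pmatrix}:\ \fc_{n-1}\oplus\fa_n\longrightarrow\fc_n\oplus\fa_n,\]
and the upper left entry is bijective. Finally, $\fa_0\simeq\fg_0^X$.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}
We compute the middle terms of \eqref{middle}.

\subsubsection*{At $\infty$}
Apply Lemma \ref{back} with $V_n=P_n$ and $W_n=L_n$. By Lemma \ref{key},
\[\dim H^0(L^-)=\dim H^1(L^-)=\dim\fg_0^X.\]

\subsubsection*{At $0$}
Take $V_{-i}=W_{-i}=L\cap t^i\fg$. Since $p\in X_1+t\fg[t]$, the operator $\nabla$ on $L^+$ is triangular with diagonal blocks $i+\ad X_1$. These are bijective for $i\ne0$, because $\ad X_1$ is nilpotent. Lemma \ref{back} gives
\[\dim H^1(L^+)=\dim\fg^{\sigma,X_1},\qquad L^+=\fg^\sigma+\nabla L^+.\]

\subsubsection*{On $\bG_m$}
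Choose $N<0$ smaller than all eigenvalues of $\ad\cl$. By Lemma \ref{degree}(1), $t\partial_t$ is bijective on $L_n$ for $n<N$. The operator $\nabla$ defines a chain of two-term complexes
\[(\fa_N\to L_N)\ \subset\ (L_{\ge N}\to L_{\ge N})\ \subset\ (L\to L).\]
The index $\dim\ker-\dim\coker$ is additive, so we compute it on the three successive quotients.
\begin{itemize}
\item The complex $\fa_N\to L_N$ has index $-\dim\fc_N=-\#R/m$.
\item The next quotient is $P_{>N}\to L_{>N}$. It is triangular with diagonal blocks $T_n$, $n>N$, so it has index $0$ by Lemmas \ref{back} and \ref{key}.
\item On $L/L_{\ge N}$ the operator $\nabla$ is bijective. Indeed, $t\partial_t$ is bijective in each degree and $\ad p$ raises the degree, so Lemma \ref{back} applies with the order of the degrees reversed.
\end{itemize}
Hence $\dim H^0(L)-\dim H^1(L)=-\#R/m$. Substituting the three computations into \eqref{middle} gives \eqref{chi}.

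Suppose that $X$ is stable, so that $\fg_0^X=0$. Then $\sH^0=H^0(L)\subset H^0(L^-)=0$, and $H^1(L^-)=0$. The map $H^1(L)\to H^1(L^+)$ is onto, because $\fg^\sigma\subset L$. Thus $\sH^2=0$ by \eqref{middle}, and \eqref{chi} becomes the stated formula for $\dim\sH^1$. \qed

\subsection{Proof of Theorem \ref{rigid}}\label{proof2}
By Lemma \ref{degree}(3), $t\partial_t$ kills $L_0$. Hence $\nabla$ maps $L_{\ge0}$ into $L_{>0}$. Its restriction to $P_{>0}\subset L_{\ge0}$ is triangular with bijective diagonal blocks $T_n$, $n>0$. Lemma \ref{back} therefore gives
\begin{equation}\label{onto}
\nabla L_{\ge0}=L_{>0}.
\end{equation}

By \eqref{middle}, a class in $\sH^1$ is represented by some $\omega\in L$ with $\omega=\nabla f$ and $f\in L^+$. Write $f=f'+f''$, where $f'\in L_{<0}$ is a finite sum and $f''$ is a series in degrees $\ge0$. Then $\omega-\nabla f'=\nabla f''$. The left side lies in $L$, and the right side has only positive degrees. So $\omega-\nabla f'\in L_{>0}$, and $\omega\in\nabla L$ by \eqref{onto}. Thus $\sH^1=0$. For stable $X$, the groups $\sH^0$ and $\sH^2$ vanish by Theorem \ref{formula}. \qed

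\section{Examples}\label{examples}

\subsection{Type $A_1$}
Let $E,H,F$ be the standard basis of $\mathfrak{sl}_2$. Take $\sigma=\mathrm{id}$, $m=2$, $\cl=H/2$ and $X=E+F$. Then $p=E+tF$, and $\nabla^X$ is the connection of \cite{FG}. Put $q=E-tF$. The spaces $\fc_{2i}$, $\fa_{2i+1}$, $\fc_{2i+1}$ are spanned by $t^iH$, $t^ip$, $t^iq$, and $\fa_{2i}=0$. One finds
\begin{align*}
\nabla(t^iH)&=-2\,t^iq+i\,t^iH,\\
\nabla(t^ip)&=(i+\tfrac12)\,t^ip-\tfrac12\,t^iq,\\
\nabla(t^iq)&=-2\,t^{i+1}H-\tfrac12\,t^ip+(i+\tfrac12)\,t^iq.
\end{align*}
The first terms on the right are the diagonal entries of the triangular form.

\subsection{A regular vector that is not stable}\label{counter}
In $\mathfrak{sl}_3$, take $\sigma=\mathrm{id}$, $m=2$ and $\cl=\frac13\mathrm{diag}(2,-1,-1)$. The Kac coordinates are $(1,1,0)$. The vector $X=E_{12}+E_{21}\in\fg_1$ has eigenvalues $1,-1,0$, so it is regular semi-simple, and $p=E_{12}+tE_{21}$. Here $\#R/m-\dim\fg^{X_1}=3-4=-1$, which cannot be a dimension. The line $\fg_0^X$ is spanned by $\mathrm{diag}(1,1,-2)$, a horizontal section, so $\sH^0\neq0$. Theorems \ref{formula} and \ref{rigid} give $\sH^1=0$ and $\dim\sH^0+\dim\sH^2=2$.

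\subsection{The residue at $0$}
Suppose that $s_0>0$. Then $L_{\ge0}\subset\fg[t]$ by Lemma \ref{degree}. Setting $t=0$ maps $L_n$ onto $\fg(n)^\sigma$ for $n\ge0$, and turns $\nabla$ into $\ad X_1$. So \eqref{onto} yields
\[[X_1,\fg(n)^\sigma]=\fg(n+1)^\sigma\qquad(n\ge0).\]
The case $n=0$ says that $X_1$ lies in the open orbit on $\fg(1)^\sigma$ of the centralizer of $\cl$ in $G^\sigma$. For stable $X$ this was predicted in \cite[\S4.3]{Chen}, and it is proved in \cite[\S3.1]{CY} for the inner gradings considered there. The argument above covers twisted gradings and all regular semi-simple $X$.

\end{document}
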